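\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rmknonum}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\CCS}{CCS}

\title{Goncharov's Dehn complex and the truncation of flags}
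\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Zakharevich constructed homomorphisms from the twisted homology of an orthogonal group to the homology of Goncharov's Dehn complex, over any field of characteristic $0$. They showed that over $\R$ the top homomorphism turns volume into the Cheeger--Chern--Simons class. We give a short algebraic proof of these results. The iterated Dehn invariants are inclusions between subgroups of the free abelian group on complete flags. A single chain map, which truncates flags, shows that these subgroups form a resolution of $\Z$ and also computes the top homomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Two polytopes are \emph{scissors congruent} if the first can be cut into finitely many polytopes which reassemble into the second. Dehn solved Hilbert's third problem by finding an obstruction to this, other than volume, in dimension three: the sum over all edges of length tensored with dihedral angle. The faces of any fixed dimension give a similar \emph{Dehn invariant}, and one is led to ask whether anything else is needed.

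\begin{question}[Dupont--Sah \cite{DS}]
Is the scissors congruence class of a polytope determined by its volume and its Dehn invariants?
\end{question}

For a spherical or hyperbolic space $X$, Goncharov \cite{Go} assembled the iterated Dehn invariants into a chain complex $\cP_*(X)$. He conjectured that its homology is part of the algebraic $K$-theory of $\mathbf C$, with volume corresponding to a regulator. Cathelineau \cite{Ca03,Ca04} identified the two lowest homology groups, rationally and over suitable fields, with twisted homology groups of orthogonal groups. Campbell and Zakharevich \cite{CZ} then related the two sides in every degree, using homotopy theory.

This paper gives a simpler proof of their two main theorems. Write $R=\Z[\frac12]$, and let $R^\sigma$ be $R$ with isometries acting by the determinant. As in their Dehn complex, scissors congruence groups are tensored with $R$.

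\begin{maintheorem}[Theorem~\ref{thm:hyp}]\label{main:A}
Let $D$ be the total Dehn invariant on the scissors congruence group of real hyperbolic $d$-space. There is a homomorphism
\[H_d(O(1,d;\R);R^\sigma)\longrightarrow \ker D\]
whose composite with volume is the Cheeger--Chern--Simons class. If it is onto and that class is injective, then volume is injective on $\ker D$.
\end{maintheorem}

The spherical counterpart is Theorem~\ref{thm:sph}. Both concern the top-degree case of the following homomorphisms.

\begin{maintheorem}[Theorems~\ref{thm:ss} and~\ref{thm:low}]\label{main:B}
Let $X$ be $S^d$ or $\cH^d$ over a field of characteristic $0$, with isometry group $I(X)$, and write $d=2n$ or $2n-1$. The Dehn complex is the bottom row of the first page of a first-quadrant spectral sequence converging to $H_{n+*}(I(X);R^\sigma)$. Thus for all $m$ there are edge homomorphisms
\[\theta_m\colon H_{n+m}(I(X);R^\sigma)\longrightarrow H_m\cP_*(X).\]
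The source vanishes for $m<0$, and $\theta_0$ is bijective. After tensoring with $\Q$, $\theta_1$ is bijective and $\theta_2$ is onto.
\end{maintheorem}

\begin{rmknonum}
These are the statements in the sharper form given in Sections 4 and 5 of \cite{CZ}. The introduction there prints the shift as $\lfloor (d-1)/2\rfloor$; the shift $n$ is the one compatible with Theorem~\ref{main:A}. The splitting mentioned in the abstract of \cite{CZ} is not among its theorems, which leave surjectivity as a hypothesis, and it is not claimed here.
\end{rmknonum}

\subsection*{Outline of the proof}

Consider the free abelian group on complete flags $V_0\subset\dots\subset V_d=X$. For $J\subseteq\{0,\dots,d-1\}$, let $K_J$ consist of the elements which become zero on forgetting $V_i$, for each $i\in J$. The Dehn invariants are the inclusions among the $K_J$. Let $K_*$ be the total complex of this cube of inclusions.

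Truncating flags maps $K_*$ to a smaller complex $L_*$, made of the Steinberg modules of the subspaces of $X$. Coning from a generic point shows that $L_*$ resolves $\Z$, and induction on $d$ shows that truncation is a quasi-isomorphism. So $K_*$ resolves $\Z$ as well. Its twisted coinvariants are the Dehn complex, and $\theta_m$ is the usual map from group homology to the homology of the coinvariants of a resolution. Truncation is the identity in top degree. The top homomorphism can therefore be computed in $L_*$, where it visibly sends a tuple of isometries to a geodesic simplex.

This replaces the simplicial Dehn invariants, reduced joins, homotopy orbits and total homotopy cofibers of \cite{CZ}. It also removes the correction by powers of $2$ in their Section 3 and the double complex calculation in their Section 6. The construction does not use the Solomon--Tits theorem.

\subsection*{Organization}

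Section~\ref{sec:flags} defines scissors congruence groups by means of flags, and Section~\ref{sec:dehn} does the same for the Dehn complex. Section~\ref{sec:large} states the key result, Theorem~\ref{thm:key}, and deduces Theorem~\ref{main:B}. Section~\ref{sec:vol} treats volume. Theorem~\ref{thm:key} is proved in Section~\ref{sec:proof}. Appendix~\ref{app} matches our definitions with the classical ones and with those of \cite{CZ}.

\subsection*{Notation and conventions}

Groups are discrete, and $k$ is a field of characteristic $0$. Dimensions are projective, so a vector space of rank $d+1$ has dimension $d$. We put $[p]=\{0,\dots,p-1\}$ and $M^\sigma=M\otimes R^\sigma$, and write $M_G$ for coinvariants.

We use textbook group homology as in \cite{Br}. In particular we use the fact that \emph{the center kills}: if a central element of a group $H$ acts as $-1$ on an $R[H]$-module $M$, then $H_*(H;M)=0$ \cite[Lemma 5.4]{Du01}. Apart from the definition of the Cheeger--Chern--Simons class, the only other input is Dupont's presentation of the polytope groups over $\R$ (Theorem~\ref{thm:dupont}), which \cite{CZ} also quotes.

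\subsection*{Acknowledgements}

The closest earlier work is \cite{CZ}. From it we take the strategy of working equivariantly with the cube of all Dehn invariants and discarding the odd directions at the end. Lemma~\ref{lem:blocks} and the exactness of $K_*$ are algebraic counterparts of the analysis of that cube in \cite[Section 6]{CZ}.

The complex $L_*$ is Lusztig's \cite{Lu}. It was used in scissors congruence by Dupont and by Cathelineau, and the use of generic points for nondegenerate subspaces follows Cathelineau \cite{Du01,Ca03,Ca04}. The induction in Lemma~\ref{lem:qi} is the standard passage from a Koszul complex to a cobar complex in Koszul duality \cite{Pr}; see \cite{Po,Wo} for Koszul duality and posets. For related homotopical accounts of the Steinberg coproduct see \cite{KKMMW,KRS}. Our contribution is to use truncation to obtain both the resolution and the formula for the top homomorphism.

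\section{Flags and scissors congruence groups}\label{sec:flags}

\subsection{Geometries}

\begin{definition}
A \emph{geometry} of dimension $d\ge0$ is a $k$-vector space $X$ of rank $d+1$ with a nondegenerate quadratic form $\varphi$ and one of the following two notions of \emph{subspace}.
\begin{itemize}
\item[(S)] The subspaces are the nonzero linear subspaces on which $\varphi$ is nondegenerate.
\item[(H)] The field is ordered, $\varphi$ has exactly one negative square, and the subspaces are the linear subspaces containing a vector with $\varphi<0$. These are nondegenerate, and their orthogonal complements are positive definite.
\end{itemize}
A \emph{point} is a subspace of dimension $0$. We write $G=I(X)$ for the orthogonal group of $\varphi$.
\end{definition}

The sphere $S^d$ is of type (S), with $\varphi=t_0^2+\dots+t_d^2$. Hyperbolic space $\cH^d$ has $\varphi=-t_0^2+t_1^2+\dots+t_d^2$. It is of type (H), or of type (S) over fields such as $\mathbf C$, where no signature condition is imposed.

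\begin{remark}\label{rem:plus}
For real hyperbolic spaces one may instead take $I(\cH^d)$ to be the group $O^+(1,d)$ preserving each sheet of the hyperboloid. All our proofs apply to both choices. We have $O(1,d)=O^+(1,d)\times\{\pm1\}$, where $-1$ fixes every subspace and has determinant $(-1)^{d+1}$. For odd $d$ the two choices therefore give the same twisted homology groups. For even $d$ those of $O(1,d)$ vanish, and $O^+(1,d)$ is the interesting choice.
\end{remark}

A subspace $U$ of $X$ is a geometry of the same type as $X$. If $U\neq X$, we regard $U^\perp$ as a geometry of type (S). There is then an isomorphism of posets
\begin{equation}\label{eq:link}
\{\text{subspaces }V\supsetneq U\text{ of }X\}\ \cong\ \{\text{subspaces of }U^\perp\},\qquad V\longmapsto V\cap U^\perp,
\end{equation}
with inverse $W\mapsto U+W$. We need one more property of subspaces.

\begin{lemma}\label{lem:generic}
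Given finitely many proper subspaces $U_i$, there is a point $x$, lying in none of them, such that every $U_i+x$ is a subspace.
\end{lemma}

\begin{proof}
Let $\pr_i$ be the orthogonal projection to $U_i^\perp$. It suffices to take $x=kv$ with $\varphi(v)\prod_i\varphi(\pr_iv)\ne0$, and with $\varphi(v)<0$ in type (H). The product is a nonzero polynomial in $v$, so it cannot vanish on a product of infinite subsets of $k$. In type (H) the set $\{\varphi<0\}$ contains such a product: in diagonal coordinates, take the negative coordinate large and the others between $0$ and $1$.
\end{proof}

\subsection{Steinberg modules}

Let $C_p=C_p(X)$ be the free abelian group on the flags $(V_0\subsetneq\dots\subsetneq V_p)$ of subspaces, with $X$ itself allowed. Thus $C_{-1}=\Z$ is generated by the empty flag, and $C_d$ by the \emph{complete} flags. Let $\partial_i$ delete $V_i$, and put $\partial=\sum_i(-1)^i\partial_i$. As usual for normalized chains, a weakly increasing sequence with a repetition stands for $0$.

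\begin{definition}
The \emph{Steinberg module} and the \emph{scissors congruence group} of $X$ are
\[\St(X)=\{z\in C_d \mid \partial_iz=0\text{ for all }i<d\},\qquad \cP(X)=(\St(X)^\sigma)_G.\]
\end{definition}

Call a tuple of points $(x_0,\dots,x_p)$ \emph{admissible} if every nonempty subtuple spans a subspace. In the real geometries $S^d$ and $\cH^d$ all tuples are admissible. For an admissible tuple put
\[[x_0,\dots,x_p]=\sum_{\pi}\sgn(\pi)\,\big(x_{\pi(0)},\ x_{\pi(0)}+x_{\pi(1)},\ \dots,\ x_{\pi(0)}+\dots+x_{\pi(p)}\big)\in C_p,\]
where $\pi$ runs over the permutations of $\{0,\dots,p\}$.

\begin{lemma}\label{lem:bracket}
This element is zero if the points are linearly dependent, and otherwise lies in $\St(x_0+\dots+x_p)$. In both cases
\[\partial[x_0,\dots,x_p]=\sum_i(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_p].\]
\end{lemma}

\begin{proof}
If the points are dependent, every term has a repetition. For the rest, compute before discarding repetitions. When $i<p$, the terms indexed by $\pi$ and $\pi\circ(i\ \,i{+}1)$ cancel under $\partial_i$. Under $\partial_p$, the terms with $\pi(p)=i$ sum to $(-1)^{p-i}[x_0,\dots,\widehat{x_i},\dots,x_p]$.
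\end{proof}

\subsection{Polytopes}

Let $k=\R$ and $X=S^d$ or $\cH^d$. Let $|X|$ be the unit sphere or the upper sheet of the hyperboloid, with isometry group $O(d+1)$ or $O^+(1,d)$. Let $\Pt(X)$ be the abelian group generated by the $d$-dimensional polytopes in $|X|$, with $[P\cup P']=[P]+[P']$ when the interiors are disjoint. In the spherical case we also divide out by suspensions, that is, joins of a polytope in an equator with the two poles. The whole sphere counts as a suspension.

The coinvariants of $\Pt(X)$ form the classical scissors congruence group, reduced in the spherical case. Let $\ori(X)\cong\Z$ be the orientation module of the vector space $X$, on which isometries act by the determinant.

\begin{proposition}\label{prop:classical}
There is an equivariant isomorphism $\Pt(X)\cong\St(X)\otimes\ori(X)$ taking the simplex with vertices $v_0,\dots,v_d\in|X|$ to $[\R v_0,\dots,\R v_d]\otimes\ori(v_0,\dots,v_d)$.
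\end{proposition}

Thus $\cP(X)$ is the classical group tensored with $R$. This is well known; Appendix~\ref{app} gives a short derivation from Dupont's presentation.

\section{Dehn invariants as inclusions}\label{sec:dehn}

\begin{definition}
For $J\subseteq[d]$ let
\[K_J=\{z\in C_d\mid \partial_iz=0\text{ for all }i\in J\}.\]
\end{definition}

So $K_\emptyset=C_d$ and $K_{[d]}=\St(X)$, and the inclusions $K_J\subseteq K_{J\smallsetminus j}$ form a commutative cube of $G$-modules.

Let $j_1<\dots<j_r$ be the elements of $[d]\smallsetminus J$. An orthogonal decomposition $X=W_0\oplus\dots\oplus W_r$ has \emph{type $J$} if $W_0+\dots+W_{s-1}$ is a subspace of dimension $j_s$ for $1\le s\le r$. We regard $W_1,\dots,W_r$ as geometries of type (S).

\begin{lemma}\label{lem:blocks}
There is a $G$-equivariant identification
\[K_J=\bigoplus\St(W_0)\otimes\dots\otimes\St(W_r),\]
where the sum is over the decompositions of type $J$.
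\end{lemma}

\begin{proof}
Cut a complete flag at $V_{j_1},\dots,V_{j_r}$. By \eqref{eq:link}, the flag amounts to a decomposition of type $J$ together with a complete flag in each $W_s$. Hence $C_d=\bigoplus\bigotimes_sC_{\dim W_s}(W_s)$.

For $i\in J$ the map $\partial_i$ remembers the decomposition, and on each summand it is a face map of one tensor factor. As $i$ runs through $J$ we obtain, for each factor, all of its face maps except the last. All groups involved are free abelian, so taking kernels commutes with the tensor products.
\end{proof}

In particular, for $0\le j<d$ the inclusion $K_{[d]}\subseteq K_{[d]\smallsetminus j}$ is a map
\[D_j\colon\St(X)\longrightarrow\bigoplus_{\dim U=j}\St(U)\otimes\St(U^\perp),\]
which we call the $j$-th \emph{Dehn invariant}. Any other inclusion $K_J\subseteq K_{J\smallsetminus j}$ makes one further cut, so it applies a Dehn invariant to one tensor factor.

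To recognize $D_j$, take an independent admissible tuple and sort the permutations in $[x_0,\dots,x_d]$ by the set $F=\pi(\{0,\dots,j\})$. This gives
\[D_j[x_0,\dots,x_d]=\sum_{|F|=j+1}\sgn(F,F')\,[x_F]\otimes[\pr x_{F'}].\]
Here $F'$ is the complement of $F$, the sign is that of the shuffle, and $\pr$ projects to the orthogonal complement of the span of $x_F$. Over $\R$ the same sign appears in the isomorphism $\ori(X)\cong\ori(U)\otimes\ori(U^\perp)$, so the two signs cancel under Proposition~\ref{prop:classical}. Thus $D_j$ sends a simplex to the sum of its $j$-dimensional faces tensored with their normal angles, which is the classical definition \cite{Sah}.

The stabilizer of a decomposition is $I(W_0)\times\dots\times I(W_r)$, and the determinant is multiplicative. Therefore
\begin{equation}\label{eq:coinv}
(K_J^\sigma)_G=\bigoplus\cP(W_0)\otimes\dots\otimes\cP(W_r),
\end{equation}
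with one summand for each $G$-orbit of decompositions of type $J$. The spaces $W_1,\dots,W_r$ all have even rank exactly when $J$ contains
\[J_0=\{i\in[d]\mid d-i\text{ is odd}\}.\]
This set has $n$ elements, where $d=2n$ or $2n-1$.

\begin{definition}
The \emph{Dehn complex} $\cP_*(X)$ is the total complex of the cube formed by the groups \eqref{eq:coinv} for $J_0\subseteq J\subseteq[d]$, with the term indexed by $J$ in degree $|J|-n$.
\end{definition}

Signs are fixed in the next section; other standard choices give isomorphic complexes. For the real geometries $S^d$ and $\cH^d$ there is one orbit of each type. The terms are then Goncharov's groups
\[\cP(X^b)\otimes\cP(S^{a_1-1})\otimes\dots\otimes\cP(S^{a_r-1}),\qquad b+a_1+\dots+a_r=d,\]
with the $a_s$ positive and even. Over any field, $\cP_*(X)$ is the complex obtained from the equivariant Dehn cube of \cite[Section 3]{CZ} by taking coinvariants. Its top homology group $H_{d-n}\cP_*(X)$ is the kernel of the total Dehn invariant $D=(D_j)_j$ on $\cP(X)$, since the components with $j\in J_0$ have zero target by Lemma~\ref{lem:odd} below.

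\section{The full cube and the Dehn complex}\label{sec:large}

Let $K_*=K_*(X)$ be the total complex of the whole cube of inclusions. Using formal symbols $e_J$ to label the summands,
\[K_p=\bigoplus_{|J|=p}K_J\,e_J,\qquad \delta(z\,e_J)=\sum_{s=1}^p(-1)^s\,z\,e_{J\smallsetminus i_s}\quad\text{for }J=\{i_1<\dots<i_p\}.\]
We compare it with
\[L_p=\bigoplus_{\dim U=p}\St(U)\ \subseteq\ C_p.\]
Thus $L_p$ consists of those combinations of flags with $\dim V_i=i$ which are killed by $\partial_0,\dots,\partial_{p-1}$. On $L_p$ we have $\partial=(-1)^p\partial_p$, and this maps $L_p$ to $L_{p-1}$ because $\partial_i\partial_p=\partial_{p-1}\partial_i$ for $i<p$.

Both complexes lie in degrees $0,\dots,d$, and both are augmented to $\Z$ by the sum $\epsilon$ of the coefficients.

\begin{definition}
Let $t_p\colon C_d\to C_p$ send $(V_0,\dots,V_d)$ to $(V_0,\dots,V_p)$. The \emph{truncation} $\tau\colon K_p\to C_p$ is given by
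\[\tau(z\,e_J)=\begin{cases}t_pz&\text{if }J=[p],\\ 0&\text{otherwise.}\end{cases}\]
\end{definition}

Note that $\epsilon\tau=\epsilon$, and that in degree $d$ the map $\tau$ is the identity of $\St(X)$.

\begin{theorem}\label{thm:key}
Both $K_*$ and $L_*$ are resolutions of $\Z$ by $G$-modules, and $\tau\colon K_*\to L_*$ is an equivariant chain map.
\end{theorem}

We prove this in Section~\ref{sec:proof}, and first draw the consequences. The vertices of the cube which do not appear in the Dehn complex contribute nothing to twisted homology.

\begin{lemma}\label{lem:odd}
If $J\not\supseteq J_0$ then $H_*(G;K_J^\sigma)=0$.
\end{lemma}

\begin{proof}
In a decomposition of type $J$, some $W_s$ with $s\ge1$ has odd rank. The isometry which is $-1$ on $W_s$ and $1$ on the other summands is central in the stabilizer of the decomposition. It fixes all flags in all the summands and has determinant $-1$, so it acts as $-1$ on $(\St(W_0)\otimes\dots\otimes\St(W_r))^\sigma$. Since the center kills, the claim follows from Lemma~\ref{lem:blocks} and Shapiro's lemma.
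\end{proof}

In particular, the complex $(K_*^\sigma)_G$ is $\cP_*(X)$ shifted up by $n$.

\begin{theorem}\label{thm:ss}
For every geometry $X$ there is a first-quadrant spectral sequence
\[E^1_{m,q}=\bigoplus_{J\supseteq J_0,\ |J|=n+m}H_q(G;K_J^\sigma)\ \Longrightarrow\ H_{n+m+q}(G;R^\sigma)\]
whose row $q=0$ is $\cP_*(X)$. Its edge homomorphism
\[\theta_m\colon H_{n+m}(G;R^\sigma)\longrightarrow H_m\cP_*(X)\]
is onto exactly when all differentials $d^r$, $r\ge2$, leaving position $(m,0)$ vanish. It is injective exactly when $E^\infty_{m-q,q}=0$ for all $q>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:key}, $K_*^\sigma$ resolves $R^\sigma$. The hyperhomology spectral sequence \cite[VII.5]{Br} therefore has first page $H_q(G;K_p^\sigma)$, with $d^1$ induced by $\delta$, and converges to $H_{p+q}(G;R^\sigma)$. Apply Lemma~\ref{lem:odd} and put $m=p-n$. The last two assertions hold for the edge homomorphism of any first-quadrant spectral sequence.
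\end{proof}

Let $B_p=\Z[G^{p+1}]$ be the standard free resolution of $\Z$. As for any resolution, the edge homomorphisms are induced by any equivariant chain map $f\colon B_*\to K_*$ over $\Z$. Indeed, they are defined by the two projections from $B_*\otimes K_*$. This is a free resolution of $\Z$, so its maps $\epsilon\otimes1$ and $f\circ(1\otimes\epsilon)$ to $K_*$ are equivariantly homotopic.

\begin{lemma}\label{lem:top}
Fix a point $x$. Suppose that $\alpha\in H_d(G;R^\sigma)$ is represented by a cycle $\sum_g c_g\,(g_0,\dots,g_d)$ for which the tuples $(g_0x,\dots,g_dx)$ are admissible. Then
\[\theta_{d-n}(\alpha)=\sum_g c_g\,[g_0x,\dots,g_dx]\quad\text{in }\cP(X).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bracket}, the formula $\beta(g_0,\dots,g_p)=[g_0x,\dots,g_px]$ defines an equivariant chain map to $L_*$ on the subcomplex of $B_*$ spanned by the admissible tuples. For the real geometries $S^d$ and $\cH^d$ this is all of $B_*$. In general $\beta$ extends over the remaining free generators, degree by degree, because $L_*$ is a resolution.

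Now $\beta$ and $\tau f$ are maps over $\Z$ from a free resolution to a resolution, so they are equivariantly homotopic. Hence they send $\alpha$ to the same element of $H_d((L_*^\sigma)_G)$. This group is a subgroup of $\cP(X)$, since $L_{d+1}=0$, and $\tau$ is the identity in degree $d$.
\end{proof}

The next result completes the proof of Theorem~\ref{main:B}. As in \cite{CZ}, it reduces to a calculation in dimension one.

\begin{theorem}\label{thm:low}
We have $H_i(G;R^\sigma)=0$ for $i<n$, and $\theta_0$ is bijective. Moreover $\theta_1\otimes\Q$ is bijective and $\theta_2\otimes\Q$ is onto.
\end{theorem}

\begin{proof}
The first sentence holds because the spectral sequence lies in the first quadrant. For the second, the exact sequence
\[H_{n+2}(G;R^\sigma)\xrightarrow{\theta_2}H_2\cP_*(X)\to E^2_{0,1}\to H_{n+1}(G;R^\sigma)\xrightarrow{\theta_1}H_1\cP_*(X)\to0\]
shows that it suffices to prove $H_1(G;K_{J_0}^\sigma)\otimes\Q=0$. The summands of a decomposition of type $J_0$ have rank at most $2$. By Shapiro's lemma and the K\"unneth formula, we need only show that $H_1(I(W);\St(W)^\sigma)\otimes\Q=0$ for such a summand $W$.

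In rank $1$ the group $I(W)$ is finite. In rank $2$, Theorem~\ref{thm:ss} for $W$ has a single column, and gives
\[H_1(I(W);\St(W)^\sigma)\cong H_2(I(W);R^\sigma).\]
Let $A\subset I(W)$ be the index two subgroup of determinant $1$. Every element outside $A$ is a reflection, hence an involution. So conjugation by a reflection inverts $A$, and $A$ is abelian. Inversion acts trivially on $H_2(A;\Z)=\Lambda^2A$. As $2$ is invertible, $H_2(I(W);R^\sigma)=(\Lambda^2A\otimes R^\sigma)_{\Z/2}=0$.
\end{proof}

\section{Volume and the Cheeger--Chern--Simons class}\label{sec:vol}

Let $k=\R$ and $X=S^d$ or $\cH^d$. Orient $X$ and fix $v\in|X|$. Write $\Delta(g_0,\dots,g_d)$ for the geodesic simplex with vertices $g_0v,\dots,g_dv$, counted with the sign of its orientation. The Cheeger--Chern--Simons construction (\cite[Section 8]{CS}, \cite[Chapter 10]{Du01}) is defined on $H_d(G;R^\sigma)$ by
\[\mathscr{CCS}\colon\ \sum_gc_g\,(g_0,\dots,g_d)\longmapsto\sum_gc_g\,\Delta(g_0,\dots,g_d),\]
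and the \emph{Cheeger--Chern--Simons class} is $\CCS=\vol\circ\,\mathscr{CCS}$. In the hyperbolic case degenerate simplices count as zero, and $\mathscr{CCS}$ takes values in $\cP(\cH^d)$.

\begin{theorem}\label{thm:hyp}
Let $G=O(1,d)$ or $O^+(1,d)$. The homomorphism $\theta_{d-n}\colon H_d(G;R^\sigma)\to\ker D$ satisfies $\vol\circ\,\theta_{d-n}=\CCS$. If $\theta_{d-n}$ is onto and $\CCS$ is injective, then volume is injective on $\ker D$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:plus} we may take $G=O^+(1,d)$. Put $x=\R v$. Proposition~\ref{prop:classical} identifies $[g_0x,\dots,g_dx]$ with $\Delta(g_0,\dots,g_d)$, so Lemma~\ref{lem:top} says that $\theta_{d-n}=\mathscr{CCS}$. Both assertions follow.
\end{proof}

For $S^d$ with $d=2n-1$, the formula for $\mathscr{CCS}$ is applied to cycles whose simplices are nondegenerate. Every class has such a representative. Indeed, the tuples for which any $d+1$ or fewer of the vectors $g_iv$ are independent span a free resolution of $\Z$, because a cycle of them can be coned off from a generic element of $G$.

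The values of $\mathscr{CCS}$ now lie in $\widehat\cP$, the unreduced scissors congruence group tensored with $R$, modulo the $R$-multiples of $[S^d]$. Volume maps $\widehat\cP$ to $\R/R\vol(S^d)$. Dividing out by suspensions gives a surjection $\rho\colon\widehat\cP\to\cP(S^d)$.

\begin{theorem}\label{thm:sph}
On $H_{2n-1}(O(2n;\R);R^\sigma)$ we have $\rho\circ\mathscr{CCS}=\theta_{n-1}$. In particular $\mathscr{CCS}$ lands in $\rho^{-1}(\ker D)$, and $\CCS$ factors through the restriction of volume to this subgroup.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:classical} identifies $\rho\,\Delta(g_0,\dots,g_d)$ with $[g_0x,\dots,g_dx]$, where $x=\R v$. Apply Lemma~\ref{lem:top}.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

The theorem is the combination of the following three lemmas. Of the earlier results they use only Lemmas~\ref{lem:generic} and~\ref{lem:blocks}.

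\begin{lemma}\label{lem:L}
The complex $L_*$ is a resolution of $\Z$.
\end{lemma}

\begin{proof}
Put $L_{-1}=C_{-1}=\Z$, and let $z\in L_p$ be a cycle. If $p=d$ then $z=0$, because $\partial_d$ only deletes $X$ and so is injective. If $p<d$, choose $x$ as in Lemma~\ref{lem:generic} for the subspaces occurring in $z$. On flags of these subspaces define
\[h(V_0,\dots,V_p)=(x,V_0+x,\dots,V_p+x)-\sum_{i=0}^p(-1)^i(V_0,\dots,V_i,V_i+x,\dots,V_p+x).\]
Let $u$ be the chain map induced by $V\mapsto V+x$. The first term is the cone on $u$ with apex $x$, which is a homotopy from $0$ to $u$. The sum is the usual prism operator, which is a homotopy from the identity to $u$. Hence
\begin{equation}\label{eq:cone}
\partial h+h\partial=u-(u-1)=1,
\end{equation}
and so $\partial hz=z$.

It remains to see that $hz\in L_{p+1}$. Each flag in $hz$ has members of dimensions $0,\dots,p+1$, so the flags in $\partial_ihz$ omit exactly the dimension $i$ from this list. The flags in $z$ omit $p+1$. Thus the equation $\sum_i(-1)^i\partial_ihz=z$ forces $\partial_ihz=0$ for all $i\le p$.
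\end{proof}

\begin{lemma}
Truncation is an equivariant chain map $K_*\to L_*$.
\end{lemma}

\begin{proof}
Equivariance is clear. Let $z\in K_J$ with $|J|=p$.

Suppose that $J=[p]$. For $i<p$ the map $\partial_it_p$ factors through $\partial_i$, so $t_pz\in L_p$. If $p\geq1$, only the last term of $\delta(ze_J)$ survives truncation, and
\[\tau\delta(ze_J)=(-1)^pt_{p-1}z=\partial t_pz=\partial\tau(ze_J).\]

Otherwise $\tau(ze_J)=0$, and $J$ contains some $j\ge p$. The map $t_{p-1}$ factors through $\partial_j$, so $t_{p-1}z=0$. Since $\tau\delta(ze_J)$ is $0$ or $\pm t_{p-1}z$, it vanishes too.
\end{proof}

\begin{lemma}\label{lem:qi}
Truncation is a quasi-isomorphism. Hence $K_*$ is a resolution of $\Z$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:L}. We prove the first by induction on $d$.

For $J\subseteq[d]$, let $a(J)\in\{0,\dots,d\}$ be the least nonnegative integer not in $J$. Removing elements from $J$ cannot increase $a(J)$, so the summands with $a(J)\le a$ form a subcomplex of $K_*$. Filter $K_*$ by these subcomplexes, and $L_*$ by the subcomplexes $L_{\le a}$. The filtrations are finite, and $\tau$ respects them because $a([p])=p$. It is therefore enough to consider the graded pieces.

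On the piece $a=d$, the map is the identity of $\St(X)$. This also settles the case $d=0$.

Let $a<d$. The sets with $a(J)=a$ are the unions of $[a]$ with an arbitrary subset of $\{a+1,\dots,d-1\}$. Cut each flag at $U=V_a$. By Lemma~\ref{lem:blocks}, applied to $X$ and to $U^\perp$, the map on the $a$-th graded pieces is
\[\bigoplus_{\dim U=a}\St(U)\otimes K_{*-a}(U^\perp)\xrightarrow{\ 1\otimes\epsilon\ }\bigoplus_{\dim U=a}\St(U).\]
Here the source has differential $(-1)^a\,1\otimes\delta$, and the target lies in degree $a$. Since $\dim U^\perp=d-a-1<d$, the complex $K_*(U^\perp)$ resolves $\Z$ by induction. As $\St(U)$ is free abelian, $1\otimes\epsilon$ is a quasi-isomorphism.
\end{proof}

\appendix

\section{Comparing flags with the earlier definitions}\label{app}

\subsection{Polytopes}

Let $k=\R$ and $X=S^d$ or $\cH^d$. Let $Q(X)$ be the abelian group generated by the tuples $(v_0,\dots,v_d)$ in $|X|$, modulo the linearly dependent tuples and the boundaries $\sum_i(-1)^i(v_0,\dots,\widehat{v_i},\dots,v_{d+1})$.

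\begin{theorem}[{Dupont \cite[Theorem 2.10]{Du01}, \cite[Corollary 5.18]{Du82}}]\label{thm:dupont}
Sending $(v_0,\dots,v_d)\otimes\ori(v_0,\dots,v_d)$, for independent $v_i$, to their convex hull defines an equivariant isomorphism $Q(X)\otimes\ori(X)\cong\Pt(X)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
By Theorem~\ref{thm:dupont} it suffices to show that the bracket $Q(X)\to\St(X)$ is bijective. We use induction on $d$.

Take the augmented complex of all tuples in $|X|$, and let $Q_*$ be its quotient by the dependent tuples and their boundaries. Sorting tuples by their spans gives $Q_p=\bigoplus_{\dim U=p}Q(U)$ for $p\ge0$, and $Q_{-1}=\Z$. The operator $c$ which prepends a fixed element of $|X|$ contracts the complex of all tuples. It descends to $Q_*$, because if $t$ is dependent then so is $ct$, and $c\partial t=t-\partial ct$. Hence $Q_*$ is exact.

By Lemma~\ref{lem:bracket}, the bracket is a chain map from $Q_*$ to the augmented complex $L_*$, which is exact by Lemma~\ref{lem:L}. It is bijective in degrees below $d$ by induction. Both complexes vanish above degree $d$, so it is bijective in degree $d$ as well.
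\end{proof}

\subsection{General fields}

Over a general field, \cite{CZ} defines $\cP(X)$ using a pointed simplicial set of flags. We check that this gives our group; nothing above depends on the check.

Let $C^{\le j}\subseteq C_*$ be the augmented subcomplex spanned by the flags of subspaces of dimension at most $j$. The reduced normalized chain complex of their simplicial set is $F(X)=C_*/C^{\le d-1}$, and $H_dF(X)=\St(X)$ by definition.

There is no other homology. This is clear for $d=0$. For $d\ge1$, formula \eqref{eq:cone} shows that both inclusions $C^{\le d-2}\subseteq C^{\le d-1}\subseteq C_*$ are zero on homology. Moreover $C_*$ is acyclic, being a cone with apex $X$. Hence
\[H_iF(X)\cong H_{i-1}(C^{\le d-1})\hookrightarrow H_{i-1}(C^{\le d-1}/C^{\le d-2})=\bigoplus_{\dim U=d-1}H_{i-1}F(U),\]
and the right side vanishes for $i\ne d$ by induction.

The group used in \cite{CZ} is $H_{d+1}$ of the homotopy orbits of the determinant-twisted suspension of this simplicial set. With coefficients in $R$ it is therefore $(\St(X)^\sigma)_G$. Their Dehn invariant cuts a flag at $U$ and intersects the later members with $U^\perp$. On complete flags this is the identification in Lemma~\ref{lem:blocks}, so it induces our $D_j$.

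\end{document}
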